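\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title[Geography of Lefschetz fibrations over $T^2$]{On the geography of Lefschetz fibrations over the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that genus-$19$ Lefschetz fibrations over the torus realize every pair of integers with $0<2\chi_h\le c_1^2\le 9\chi_h-20$. For every $g\ge 8$, genus-$g$ fibrations over the torus realize every pair with $0<2\chi_h\le c_1^2\le 8\chi_h$. As a consequence, between $c_1^2=2\chi_h$ and the Bogomolov--Miyaoka--Yau line, only points of positive signature on eighteen lines are left undecided.
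\end{abstract}

\maketitle

\section{Introduction}

The geography problem asks which pairs of characteristic numbers occur for symplectic $4$-manifolds, and which of them occur for Lefschetz fibrations. When the base is the torus, the Euler characteristic of the total space $X$ is the number $k$ of singular fibers, whatever the fiber genus is. Writing $\sigma$ for the signature of $X$, we have
\[
\chi_h=\frac{k+\sigma}{4},\qquad c_1^2=2k+3\sigma=12\chi_h-k.
\]
The problem is therefore to decide how many singular fibers a fibration of given signature can have. (Throughout, a Lefschetz fibration is relatively minimal and has at least one singular fiber, and every singular fiber contains exactly one critical point. Over the torus, the total space is then a minimal symplectic $4$-manifold \cite{GS, Stipsicz}.) We call
\[
d(X)=9\chi_h-c_1^2=k-3\chi_h=\chi_h-\sigma
\]
the \emph{defect} of $X$. It vanishes on the Bogomolov--Miyaoka--Yau (BMY) line.

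Fibrations over the torus with fiber genus at least $2$ satisfy $0\le c_1^2\le 5k$ \cite{Li, Stipsicz}. The known examples lie in a smaller region. On one side, the symplectic BMY conjecture \cite[Problem~4.90]{K3} predicts that $c_1^2\le 9\chi_h$. Equality holds for the genus-$19$ Albanese fibration of the Cartwright--Steger surface \cite{CS, CKY, KY}, and Baykur, Stipsicz and Szab\'o have recently found an explicit monodromy factorization modeled on it \cite{BSS}. On the other side, we know of no example with $c_1^2<2\chi_h$. The same constant appears over the sphere, where the fibrations of \c{C}engel and Korkmaz have slopes approaching $2$ from above \cite{CK}; see \cite{AM, BH} for further results on the geography over the sphere. Work on fibrations over the torus has concentrated on the smallest possible number $N(g,1)$ of singular fibers in genus $g$. Hamada \cite{Hamada} and Stipsicz--Yun \cite{SY} constructed examples with four, five and six singular fibers, all having $\chi_h=1$.

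In this paper we fill the region $2\chi_h\le c_1^2\le 9\chi_h$, apart from finitely many lines, with fibrations of one fixed genus. In nonpositive signature there are no exceptions.

\begin{theorem}\label{Theorem:Nonpositive}
Let $g\ge 8$. Every pair of integers with
\[
0<2\chi_h\le c_1^2\le 8\chi_h
\]
is realized by a genus-$g$ Lefschetz fibration over the torus. The fibration can be chosen to have irreducible fibers and a section of square zero.
\end{theorem}

A single example on the BMY line extends this to positive signature.

\begin{theorem}\label{Theorem:Positive}
Let $g\ge 8$, and suppose that some genus-$g$ Lefschetz fibration over the torus has $c_1^2=9\chi_h$. Then there is a constant $C$ such that every pair of integers with
\[
0<2\chi_h\le c_1^2\le 9\chi_h-C
\]
is realized by a genus-$g$ Lefschetz fibration over the torus. The hypothesis holds for infinitely many $g$. It holds for $g=19$, and in this genus one can take $C=20$.
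\end{theorem}

In terms of singular fibers, the two constructions give the following.

\begin{corollary}\label{Corollary:k}
Let $k>0$ and $\sigma$ be integers with $4\mid k+\sigma$ and $-\frac35k\le\sigma\le\frac13k$. There is a genus-$19$ Lefschetz fibration over the torus with $k$ singular fibers and signature $\sigma$, except possibly when $\sigma>0$ and
\[
\frac{k-3\sigma}{4}\in\{1,2,\dots,17\}\cup\{19\}.
\]
\end{corollary}

The proofs rest on two known ideas. The first is the cancellation of boundary twists against interior twists by means of one commutator. It is due to Korkmaz and Ozbagci \cite{KO}, and we use it in the form given by Hamada \cite{Hamada}. The second is the repetition of a two-holed torus relation to produce arbitrarily long factorizations, as in the work of Baykur, Monden and Van Horn-Morris \cite{BMV}. We show that the cancellations for \emph{different} relations can be linked into a chain whose product telescopes. Such a chain can be closed with one commutator, which proves Theorem~\ref{Theorem:Nonpositive}. It can also be attached to a single vanishing cycle of another fibration, which proves Theorem~\ref{Theorem:Positive}.

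\begin{remark}
These are existence results, and they fall short of a complete solution. We do not prove that $c_1^2=2\chi_h$ and $c_1^2=9\chi_h$ bound the region of all fibrations, and we do not decide the eighteen exceptional lines. Nor do we determine $N(g,1)$. Our only example with three singular fibers is the known one of genus $19$.
\end{remark}

\section{Fibrations with nonpositive signature}

We first recall how the signature is read from the monodromy. (For the correspondence between Lefschetz fibrations and relations among Dehn twists, see \cite[Chapter~8]{GS}.) Let $F$ be a closed oriented surface of genus $g$ and let $\mathcal{M}_g$ be its mapping class group. The right handed Dehn twist along $c$ is denoted by $t_c$. For a multicurve $P$, we write $|P|$ for the number of components and $t_P$ for the product of the twists along them. A \emph{positive word} $W$ is a product of right handed twists, and $|W|$ is its length. We set $[x,y]=xyx^{-1}y^{-1}$.

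Let $\widetilde{\mathcal{M}}_g$ be the pullback of the universal cover of $\Sp(H_1(F;\R))$ to $\mathcal{M}_g$. It is a central extension of $\mathcal{M}_g$ by an infinite cyclic group $\langle z\rangle$. The twist $t_c$ acts on homology by $\exp N_c$, where $N_c(v)=\pm(v\cdot c)\,c$ and the sign depends only on conventions. The path $\exp(sN_c)$, $0\le s\le 1$, determines a lift $\tilde t_c$. These lifts satisfy
\[
\tilde\phi\,\tilde t_c\,\tilde\phi^{-1}=\tilde t_{\phi(c)}
\]
for every lift $\tilde\phi$ of a mapping class $\phi$, and the lifts for disjoint curves commute. A positive word $W$ is lifted letter by letter to $\widetilde W$. The lift of a commutator does not depend on the chosen lifts of its entries.

\begin{theorem}[\cite{Meyer, Smith}]\label{Theorem:Signature}
The generator $z$ can be chosen, compatibly with the inclusions $\Sp(2h,\R)\subset\Sp(2g,\R)$, so that the following holds. If $X$ is the Lefschetz fibration defined by $t_{c_1}\cdots t_{c_k}=\prod_j[\phi_j,\psi_j]$, and
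\[
\tilde t_{c_1}\cdots\tilde t_{c_k}=z^{\lambda}\prod_j[\tilde\phi_j,\tilde\psi_j],
\]
then $\sigma(X)=4\lambda-k$. \qed
\end{theorem}

The integer $\lambda=\lambda(X)$ is the degree of the Hodge bundle. Smith states the formula for fibrations over the sphere, and the general case follows from it. Indeed, Meyer's signature cocycle represents four times the class of the extension $\widetilde{\mathcal{M}}_g$. By Novikov additivity, $\sigma(X)=4\lambda+\beta n-s$, where $n$ and $s$ count the nonseparating and separating vanishing cycles and $\beta$ depends only on $g$. The case of the sphere gives $\beta=-1$. Over the torus, the theorem says that $\chi_h=\lambda$.

\begin{lemma}\label{Lemma:Subsurface}
Let $S\subset F$ be a compact connected subsurface of positive genus, and let $\hat S$ be obtained by capping its boundary circles with disks. Suppose that $t_{x_1}\cdots t_{x_l}=t_{\partial S}$ in the mapping class group of $S$, and that the $x_i$ are essential in $\hat S$. Let $Y$ be the resulting fibration over the sphere with fiber $\hat S$. Then
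\[
\tilde t_{x_1}\cdots\tilde t_{x_l}=z^{\lambda(Y)}\,\tilde t_{\partial S}\quad\text{in }\widetilde{\mathcal{M}}_g .
\]
\end{lemma}

\begin{proof}
Let $V\subset H_1(F;\R)$ be the image of $H_1(S;\R)$, and let $I\subset V$ be spanned by the boundary classes. Then $I$ is the radical of $V$, and $V/I=H_1(\hat S;\R)$. The maps $N_v$, $v\in V$, span a Lie algebra isomorphic to $\mathrm{Sym}^2V$, in which $I\cdot V$ is a nilpotent ideal with quotient $\mathfrak{sp}(V/I)$. The corresponding connected subgroup of $\Sp(H_1(F;\R))$ is a semidirect product $H$ of $\Sp(V/I)$ and a contractible unipotent group.

The element $\tilde t_{x_1}\cdots\tilde t_{x_l}\tilde t_{\partial S}^{-1}$ is represented by a loop in $H$. The projection $H\to\Sp(V/I)$ is a homotopy equivalence, and it sends the paths of the boundary twists to constant paths. The loop is therefore homotopic to the one that defines $\lambda(Y)$, placed in a standard copy of $\Sp(V/I)$.
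\end{proof}

A \emph{system of type $(\alpha,\beta)$} is a pair $(P,Q)$ of disjoint multicurves in $F$ with $|P|=\alpha$ and $|Q|=\beta$, such that $F\setminus(P\cup Q)$ is connected. By the classification of surfaces, any two systems of the same type are related by an orientation preserving diffeomorphism of $F$. We put
\[
\eta(P,Q)=\tilde t_P\,\tilde t_Q^{-1}\in\widetilde{\mathcal{M}}_g .
\]

A \emph{block of genus $h\ge1$ and type $(a,b)$}, where $a,b\ge1$, is a relation
\begin{equation}\label{Equation:Block}
t_P\,W\,t_{Q'}=t_Q\,t_{P'}
\end{equation}
in the mapping class group of a compact genus-$h$ surface $S$, with the following properties.
\begin{itemize}
\item[(1)] The boundary of $S$ is $P'\sqcup Q$, each of $P$ and $Q'$ is a multicurve in the interior of $S$, and $|P|=|P'|=a$, $|Q|=|Q'|=b$.
\item[(2)] Every component of $S\setminus P$ contains a circle of $P'$, and every component of $S\setminus Q'$ contains a circle of $Q$.
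\item[(3)] The word $W$ is positive, all curves on the left of \eqref{Equation:Block} are essential in $\hat S$, and the fibration obtained by capping the boundary has $\lambda=1$.
\end{itemize}
The \emph{length} of the block is $|W|$. The next proposition is used in the proofs of both theorems.

\begin{proposition}\label{Proposition:Chain}
Let $(P_0,Q_0)$ be a system of type $(\alpha,\beta)$ in $F$. Suppose that we are given $r\ge0$ blocks, where the $i$-th has genus $h_i$, type $(a_i,b_i)$ and length $l_i$, and
\[
a_i\le\alpha,\qquad b_i\le\beta,\qquad g\ge h_i+\alpha+\beta-1 .
\]
Then there are a system $(P_r,Q_r)$ of type $(\alpha,\beta)$ and a positive word $\Psi$ of length $l_1+\dots+l_r$ in twists along essential curves, such that
\begin{equation}\label{Equation:Chain}
\widetilde\Psi=z^r\,\eta(P_0,Q_0)^{-1}\,\eta(P_r,Q_r).
\end{equation}
If all curves of the blocks are nonseparating, then so are the curves of $\Psi$.
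\end{proposition}

\begin{proof}
The right hand sides of \eqref{Equation:Chain} for consecutive blocks telescope, so it is enough to treat one block. Let it be \eqref{Equation:Block}, of genus $h$ and type $(a,b)$.

Embed $S$ in $F$ with connected complement $O$. The genus of $O$ is
\[
g-h-(a+b-1)\ge(\alpha-a)+(\beta-b).
\]
Hence $O$ contains disjoint multicurves $P_*$ and $Q_*$, with $\alpha-a$ and $\beta-b$ components, whose union does not separate $O$. By (2), every component of $S\setminus P$ is joined to $O$ across a circle of $P'$. Thus $(P\cup P_*,Q\cup Q_*)$ is a system of type $(\alpha,\beta)$. In the same way, every component of $S\setminus Q'$ is joined to $O$ across a circle of $Q$, so $(P'\cup P_*,Q'\cup Q_*)$ is such a system too. After composing the embedding with a diffeomorphism of $F$, we may assume that the first system is $(P_0,Q_0)$. Call the second one $(P_1,Q_1)$.

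By (3) and Lemma~\ref{Lemma:Subsurface},
\[
\widetilde W=z\,\tilde t_P^{-1}\,\tilde t_Q\,\tilde t_{P'}\,\tilde t_{Q'}^{-1}.
\]
The curves of $P$ are disjoint from those of $Q$, and the curves of $P_*\cup Q_*$ are disjoint from $S$. The right hand side is therefore $z\,\eta(P_0,Q_0)^{-1}\eta(P_1,Q_1)$. Finally, a curve of $S$ that is essential in $\hat S$ is essential in $F$, and one that is nonseparating in $\hat S$ is nonseparating in $F$.
\end{proof}

Our supply of genus one blocks comes from one pencil. The block of type $(4,4)$ is an eight-holed torus relation of the kind found by Korkmaz and Ozbagci \cite{KO2} and used by Hamada \cite{Hamada}. We derive it from equations, since we need the positions of the boundary circles.

\begin{proposition}\label{Proposition:Torus}
For all $1\le a,b\le4$ there is a block of genus $1$, type $(a,b)$ and length $12-a-b$, all of whose curves are nonseparating.
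\end{proposition}

\begin{proof}
Consider the pencil of curves of bidegree $(2,2)$ on $\CP^1\times\CP^1$ given by
\[
f(x,y)=\frac{x^2-1}{x^2-2}\cdot\frac{y^2-1}{y^2-3}.
\]
Each of the members $C_0$ and $C_\infty$ is a cycle of four lines. They meet transversally in the eight base points
\[
(\pm1,\pm\sqrt3),\qquad(\pm\sqrt2,\pm1).
\]
Call a base point \emph{even} if its two coordinates have the same sign, and \emph{odd} otherwise. Each of the eight lines contains exactly one even and one odd base point.

Away from $C_0\cup C_\infty$, the critical points of $f$ are the four points with $x,y\in\{0,\infty\}$. They are nondegenerate, and their critical values $\frac16,\frac13,\frac12,1$ are distinct. The four corresponding members have one node each. They are irreducible, because two nonzero effective divisors whose sum has bidegree $(2,2)$ have intersection number at least $2$. The monodromy of the pencil is thus a relation
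\begin{equation}\label{Equation:Eight}
t_{\mathcal A}\,t_{v_1}t_{v_2}t_{v_3}t_{v_4}\,t_{\mathcal B}=t_{\partial S_8}
\end{equation}
on the eight-holed torus $S_8$, with all twelve curves nonseparating. Here $\mathcal A$ and $\mathcal B$ consist of the four vanishing cycles of $C_0$ and of $C_\infty$. Each of these multicurves cuts $S_8$ into four cyclically ordered pieces, corresponding to the lines. Every piece contains one even and one odd boundary circle. The capped fibration has twelve critical points and signature $-8$, so $\lambda=1$.

Let $P'$ consist of $a$ even circles and $Q$ of $b$ odd circles, and cap off the other boundary circles. For each circle of $P'$, take the curve of $\mathcal A$ that follows its piece in the cyclic order. Let $P$ be the union of these $a$ curves. Then every component of the complement of $P$ contains a circle of $P'$. Define $Q'\subset\mathcal B$ from $Q$ in the same way. Now \eqref{Equation:Eight} takes the form \eqref{Equation:Block} with
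\[
W=t_{\mathcal A\setminus P}\,t_{v_1}t_{v_2}t_{v_3}t_{v_4}\,t_{\mathcal B\setminus Q'},
\]
which has length $12-a-b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:Nonpositive}]
Let $(r,m)$ be the prescribed value of $(\chi_h,c_1^2)$. Since $2r\le m\le8r$, we can write $m=m_1+\dots+m_r$ with $2\le m_i\le8$, and then $m_i=a_i+b_i$ with $1\le a_i,b_i\le4$. Take the blocks of types $(a_i,b_i)$ from Proposition~\ref{Proposition:Torus}. As $g\ge8$, Proposition~\ref{Proposition:Chain} applies to them and to a system $(P_0,Q_0)$ of type $(4,4)$. It gives a word $\Psi$ of length $12r-m$ in nonseparating twists.

Choose a diffeomorphism $\phi$ taking $(P_0,Q_0)$ to $(P_r,Q_r)$, and write $\eta_0=\eta(P_0,Q_0)$. Then \eqref{Equation:Chain} reads
\[
\widetilde\Psi=z^r\,\eta_0^{-1}\,\tilde\phi\,\eta_0\,\tilde\phi^{-1}=z^r\,[\eta_0^{-1},\tilde\phi].
\]
This defines a genus-$g$ Lefschetz fibration over the torus with $k=12r-m$ irreducible singular fibers. By Theorem~\ref{Theorem:Signature} it has $\chi_h=r$, and hence $c_1^2=12r-k=m$.

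To get the section, fix a disk in $F$ disjoint from $P_0\cup Q_0$. Systems of the same type in the complement of the disk are related by diffeomorphisms that fix the disk pointwise. All embeddings and diffeomorphisms above can therefore be chosen in this complement. The relation then holds in the mapping class group of the complement with no boundary twist, which means that the fibration has a section of square zero.
\end{proof}

\begin{remark}
The fibrations with $c_1^2<(4-\frac4g)\chi_h$ are not holomorphic, by Xiao's slope inequality \cite{Xiao}. Taking $\chi_h=1$ and $\chi_h=2,3,\dots$ in turn, we also see that every integer $k\ge4$ is the number of singular fibers of a genus-$g$ fibration over the torus, for each $g\ge8$.
\end{remark}

\section{Fibrations near the BMY line}

We need the following known fibrations.

\begin{theorem}\label{Theorem:Known}
\leavevmode
\begin{itemize}
\item[(1)] \textup{(\cite{BK}, \cite[Proposition~3.1]{SY})} On the genus-$2$ surface with two boundary circles, the boundary multitwist is a product of seven right handed twists. The capped fibration has four nonseparating and three separating vanishing cycles, and signature $-3$.
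\item[(2)] \textup{(\cite{Matsumoto, Hamada, Hamada2})} The same multitwist is a product of eight right handed twists. The capped fibration has six nonseparating and two separating vanishing cycles, and signature $-4$.
\item[(3)] \textup{(\cite{Korkmaz})} For every $g\ge2$ there is a genus-$g$ Lefschetz fibration $Y_g$ over the sphere with a nonseparating vanishing cycle. For even $g$ it has $2g+4$ singular fibers and signature $-4$. For odd $g$ it has $2g+10$ singular fibers and signature $-8$.
\item[(4)] \textup{(\cite{CS, CKY, KY})} The Cartwright--Steger surface is a compact ball quotient with $c_1^2=9$ and $\chi_h=1$. Its Albanese map gives a genus-$19$ Lefschetz fibration over the torus with three singular fibers. \qed
\end{itemize}
\end{theorem}

We also use the inequality of Braungardt and Kotschick \cite{BrK}: a fibration over the torus has at most five separating vanishing cycles for each nonseparating one. In particular, it has a nonseparating vanishing cycle.

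Write $k_Y$ for the number of singular fibers of $Y_g$, and put $\lambda_Y=\lambda(Y_g)$ and $d_Y=k_Y-3\lambda_Y$. By Theorem~\ref{Theorem:Signature},
\begin{equation}\label{Equation:Y}
d_Y-\lambda_Y=-\sigma(Y_g)>0 .
\end{equation}
For $g=19$ we have $k_Y=48$, $\lambda_Y=10$ and $d_Y=18$.

The next proposition inserts an arbitrarily long chain of blocks into a given fibration. One end of the chain is attached to a vanishing cycle of that fibration, and one copy of $Y_g$ closes the other end.

\begin{proposition}\label{Proposition:Insertion}
Let $X$ be a Lefschetz fibration of genus $g\ge3$ over the torus, and let $r_1,r_2\ge0$. There is a genus-$g$ Lefschetz fibration $X'$ over the torus with
\[
\chi_h(X')=\chi_h(X)+\lambda_Y+r_1+r_2,\qquad d(X')=d(X)+d_Y+2r_1+3r_2 .
\]
\end{proposition}

\begin{proof}
In each of the relations (1) and (2) of Theorem~\ref{Theorem:Known}, use Hurwitz moves to put nonseparating twists in the first and last places. A nonseparating curve has connected complement, and both capped fibrations have $\lambda=1$ by Theorem~\ref{Theorem:Signature}. We obtain two blocks of genus $2$ and type $(1,1)$, of lengths $5$ and $6$.

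After Hurwitz moves, the monodromy of $X$ has the form
\begin{equation}\label{Equation:X}
\tilde t_c\,\widetilde U=z^{\chi_h(X)}[\tilde\phi,\tilde\psi],
\end{equation}
where $c$ is nonseparating and $U$ is a positive word. Choose a curve $p$ such that $(p,c)$ is a system of type $(1,1)$. Apply Proposition~\ref{Proposition:Chain} to this system, with $r_1$ blocks of length $5$ and $r_2$ blocks of length $6$. Setting $r=r_1+r_2$, we get a system $(p',q')$ and a positive word $\Psi$ of length $5r_1+6r_2$ with
\begin{equation}\label{Equation:Ends}
\tilde t_p\,\widetilde\Psi\,\tilde t_{q'}=z^r\,\tilde t_c\,\tilde t_{p'} .
\end{equation}

We have no control over the position of $p'$, but it is nonseparating. So a conjugate of the monodromy of $Y_g$, cyclically permuted, has the form
\[
\tilde t_{p'}\,\widetilde V=z^{\lambda_Y},
\]
where $V$ is a positive word of length $k_Y-1$. Multiplying \eqref{Equation:Ends} by $\widetilde V$ gives
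\[
\tilde t_p\,\widetilde\Psi\,\tilde t_{q'}\,\widetilde V=z^{r+\lambda_Y}\,\tilde t_c .
\]
Substitute the word on the left for $\tilde t_c$ in \eqref{Equation:X}. All curves in it are essential, so the new relation defines a Lefschetz fibration $X'$. The substitution increases $\chi_h$ by $\lambda_Y+r$, and the number of singular fibers by $k_Y+5r_1+6r_2$. The formula for $d(X')$ follows from $d=k-3\chi_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:Positive}]
Let $X$ be a genus-$g$ fibration over the torus with $d(X)=0$, and put $\lambda_0=\chi_h(X)=k/3>0$. Pulling $X$ back along an $n$-fold covering of the base multiplies both $k$ and $\sigma$ by $n$. The pullback $X_n$ thus has $\chi_h=n\lambda_0$ and defect zero.

Let $C=d_Y+6\lambda_0$. Consider a pair $(\chi_h,c_1^2)$ with $0<2\chi_h\le c_1^2$ and defect $d\ge C$. If $\chi_h\le d$, then $c_1^2\le8\chi_h$ and Theorem~\ref{Theorem:Nonpositive} applies. Suppose then that $\chi_h>d$, and set $e=d-d_Y$. The interval $[\frac e3,\frac e2]$ has length at least $\lambda_0$, so it contains an integer $r$ with
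\begin{equation}\label{Equation:Congruence}
\chi_h-\lambda_Y-r\equiv0\pmod{\lambda_0}.
\end{equation}
By \eqref{Equation:Y},
\[
\chi_h-\lambda_Y-r>d-\lambda_Y-\frac e2=d_Y-\lambda_Y+\frac e2>0 .
\]
Hence $\chi_h-\lambda_Y-r=n\lambda_0$ for some $n\ge1$. The integers $r_1=3r-e$ and $r_2=e-2r$ are nonnegative, and they satisfy
\[
r_1+r_2=r,\qquad 2r_1+3r_2=e .
\]
Proposition~\ref{Proposition:Insertion}, applied to $X_n$, now gives a fibration with the prescribed $\chi_h$ and defect $d$.

For $g=19$ we start with the Cartwright--Steger fibration, so that $\lambda_0=1$ and $d_Y=18$. Condition \eqref{Equation:Congruence} is then empty, and the argument only requires that $[\frac e3,\frac e2]$ contain an integer. This is the case for $e=0$ and for every $e\ge2$. We obtain the defect $18$ and all defects $d\ge20$.

It remains to find infinitely many genera with a fibration on the BMY line. Let $Z\to T^2$ be the Cartwright--Steger fibration, let $\Gamma=\pi_1(Z)$, and let $N\subset\Gamma$ be the image of the fundamental group of a regular fiber. Then $\Gamma/N\cong\Z^2$. The group $\Gamma$ is a torsion free cocompact lattice in $\mathrm{PU}(2,1)$, so $N$ is infinite and $\Gamma$ is residually finite. There are therefore finite index subgroups $\Gamma'\subset\Gamma$ for which $D=[N:N\cap\Gamma']$ is arbitrarily large.

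The covering $Z'$ of $Z$ corresponding to $\Gamma'$ maps to the torus that corresponds to the image of $\Gamma'$ in $\Z^2$. This map has only Lefschetz singularities. Its regular fibers are connected $D$-fold coverings of those of $Z$, and so have genus $18D+1$. Since $Z'$ is aspherical, no vanishing cycle bounds a disk in the fiber. After a small perturbation the critical values are distinct, and we have a Lefschetz fibration. Characteristic numbers are multiplicative under coverings, so $c_1^2(Z')=9\chi_h(Z')$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Corollary:k}]
The assumptions on $k$ and $\sigma$ say that $\chi_h$ is an integer and that $0<2\chi_h\le c_1^2\le9\chi_h$. The defect is $d=(k-3\sigma)/4$. If $\sigma\le0$, then $c_1^2\le8\chi_h$ and Theorem~\ref{Theorem:Nonpositive} applies. If $d=0$, we take the pullback of the Cartwright--Steger fibration along a covering of degree $\chi_h$. The cases $d=18$ and $d\ge20$ were realized in the proof of Theorem~\ref{Theorem:Positive}.
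\end{proof}

\end{document}
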